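\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Div}{{\rm Div}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title[Optimal convergence speed for zeros of holomorphic sections]
{Optimal convergence speed and a Szeg\H{o} condition for zeros of
holomorphic sections of singular Hermitian line bundles}
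\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a line bundle carry a semipositive singular metric whose
Monge-Amp\`ere density $f$ is not almost everywhere zero. We prove that
the zeros of random sections of its $p$-th power equidistribute with the
optimal speed $1/p$ if and only if $\log f$ is integrable. For smooth
metrics we find the exact order of the speed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper determines how fast the zeros of random holomorphic sections
of high powers of a line bundle approach the curvature current of a
singular Hermitian metric.

For smooth positively curved metrics, equidistribution is due to
Shiffman-Zelditch \cite{SZ}, and Dinh-Sibony \cite{DS} made it
quantitative in every codimension. Coman-Marinescu \cite{CM} proved
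equidistribution for singular metrics, and Dinh-Ma-Marinescu \cite{DMM}
obtained in that setting the almost sure speed $O(\frac1p\log p)$.
Later work allows other metrics, other probability measures and vector
bundles, see e.g.\ \cite{CMN,BCM,BCLM}. To our knowledge the factor
$\log p$ has not been removed, even for smooth positive metrics; it is
still present in \cite{BCLM}. We show that it can be removed under a
condition much weaker than strict positivity, and that this condition is
necessary.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension
$n$ and put $dV=\omega^n/n!$. Let $(L,h^L)$ be a singular Hermitian
holomorphic line bundle with
\[
T:=c_1(L,h^L)\geq0,
\]
and let $(F,h^F)$ be a holomorphic line bundle with a smooth metric.
These data are fixed throughout. Denote by
$V_p=H^0_{(2)}(X,L^p\otimes F)$ the Hilbert space of $L^2$ holomorphic
sections. Let $\sigma_p$ be the product of the Fubini-Study probability
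measures on $\P(V_p)^k$, and let $\sigma_\infty$ be the product of the
$\sigma_p$ over all $p$ with $V_p\neq0$. Unless stated otherwise, $k=1$.
As in \cite{DMM}, we measure the error on an open set $U$ by
\[
\cE_U(s):=\Big\|\frac1p[\Div(s)]-T\Big\|_{U,-2},
\qquad s\in V_p\setminus\{0\},
\]
where $\|\cdot\|_{U,-2}$ is dual to the $\Cc^2$ norm on test forms
supported in $U$.

Let $T_\ac$ be the absolutely continuous part of $T$, a form with $L^1$
coefficients. Taking its $n$-th power pointwise, define
\begin{equation}\label{e:f}
f:=\frac{T_\ac^n}{\omega^n},\qquad
\ell_p:=\min\Big\{\log^+\frac1f\,,\,\log p\Big\},\qquad
\Lambda_p(U):=1+\int_U\ell_p\,dV.
\end{equation}
We use the hypothesis of \cite[Theorem 1.2 (i)]{DMM}: there are a singular
metric $\widetilde h^L$ on $L$ and constants $\varepsilon,A>0$ such that
\begin{equation}\label{e:hyp}
c_1(L,\widetilde h^L)\geq\varepsilon\omega,\qquad
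h^L\leq A\,\widetilde h^L.
\end{equation}
This holds automatically unless $f=0$ almost everywhere, see
Section \ref{s:prelim}. Here is our main result.

\begin{theorem}\label{t:main}
Assume \eqref{e:hyp} and let $U\subset X$ be open. There are $C,c>0$ such
that the following holds for $\sigma_\infty$-almost every sequence
$([s_p])$.
\begin{enumerate}
\item[(i)] For $p$ large enough, $\cE_U(s_p)\leq C\Lambda_p(U)/p$.
\item[(ii)] If $\log f\in L^1(U)$, then $\cE_U(s_p)=O(1/p)$ and, weakly
on $U$,
\[
[\Div(s_p)]-pT\longrightarrow c_1(F,h^F)+\tfrac12\,\ddc\log f .
\]
\item[(iii)] If $U$ is connected, $f$ is not almost everywhere zero on $U$
and $\log f\notin L^1_{loc}(U)$, then $p\,\cE_U(s_p)\to\infty$.
\item[(iv)] If $h^L$ is smooth and $f\not\equiv0$, then
$\cE_X(s_p)\geq c\Lambda_p(X)/p$ for $p$ large enough.
\end{enumerate}
Moreover, if $f$ is not almost everywhere zero on $U$, then
$\cE_U(s)\geq c/p$ for all large $p$ and every $s\in V_p\setminus\{0\}$.
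\end{theorem}

Thus, when $f$ is not almost everywhere zero, the speed on $X$ is never
better than $1/p$, and it is $O(1/p)$ exactly when the Szeg\H{o}
condition
\[
\int_X\log f\,dV>-\infty
\]
holds. No regularity of $h^L$ is required.

Theorem \ref{t:main} contains both parts of \cite[Theorem 1.2]{DMM}.
The first part follows from $\Lambda_p(X)=O(\log p)$, and the speed
improves to $o(\frac1p\log p)$ as soon as $f>0$ almost everywhere. The
second part assumes that $F=K_X$ and that $T$ is strictly positive near
$\overline U$. There we obtain the optimal speed $1/p$, for any $F$.
On the other hand, by (iv), the logarithm cannot be removed for a smooth
metric with $f\not\equiv0$ and $f=0$ on a set of positive volume.
Intermediate speeds also occur, see Example \ref{ex}. If $f=0$ almost
everywhere on $U$, we only recover the bound of \cite{DMM}.

The deterministic part of the proof concerns the Bergman kernel function
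$B_p$ of $V_p$.

\begin{theorem}\label{t:berg}
For every semipositively curved singular metric $h^L$, we have
$p^{-n}B_p\to f$ almost everywhere on $X$. If \eqref{e:hyp} holds, there
is $\Psi\in L^1(X)$ such that for $p$ large enough
\begin{equation}\label{e:berglow}
\log(p^{-n}B_p)\geq-2n\,\ell_p-\Psi\quad\text{almost everywhere.}
\end{equation}
In that case $\|\log(p^{-n}B_p)\|_{L^1(U)}\leq C\Lambda_p(U)$ for every
open set $U$, and $\log(p^{-n}B_p)\to\log f$ in $L^1(U)$ whenever
$\log f\in L^1(U)$.
\end{theorem}

For smooth positive metrics the limit goes back to Tian \cite{Ti}.
Berman \cite{Be} and Berman-Berndtsson \cite{BB} treated weights with
bounded second derivatives and bounded Laplacian. B{\l}ocki-Darvas
\cite{BD} proved weak convergence of $p^{-n}B_p\,dV$ for metrics of full
Monge-Amp\`ere mass on ample bundles, as well as upper and lower bounds of
order $p^n$ under upper and lower curvature bounds. The first assertion of
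Theorem \ref{t:berg} is a pointwise form of Popovici's singular Morse
inequality \cite{Po}, and an analogue of the theorem of
M\'at\'e-Nevai-Totik \cite{MNT} on Christoffel functions.

Where the curvature is strictly positive, we also obtain exponentially
small exceptional sets and the optimal speed in higher codimension.

\begin{theorem}\label{t:high}
Let $1\leq k\leq n$ and let $U\neq\emptyset$ be an open set such that
$T\geq\varepsilon_1\omega$ near $\overline U$, for some $\varepsilon_1>0$.
If $k\geq2$, assume also that $T\leq\varepsilon_1^{-1}\omega$ near
$\overline U$. Suppose that either $F=K_X$ with the metric induced by
$\omega$, or \eqref{e:hyp} holds with $\widetilde h^L/h^L$ bounded near
$\overline U$. Then there are $C,c>0$ such that for $p$ large enough and
all $\lambda\geq C$,
\begin{equation}\label{e:high}
\sigma_p\Big\{\Big\|\frac1{p^k}\big[s^{(1)}=\dots=s^{(k)}=0\big]-T^k
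\Big\|_{U,-2}>\frac\lambda p\Big\}
\leq\exp\big(-c\lambda\,p^{\,n-k+1}\big).
\end{equation}
For $\sigma_\infty$-almost every sequence, the norm in \eqref{e:high} lies
between $c/p$ and $C/p$ for large $p$.
\end{theorem}

The hypotheses hold with $U=X$ for any smooth positive metric and, when
$k=1$, for any K\"ahler current $T$. The corresponding bound in \cite{DMM}
has the form $Cp^me^{-c\lambda}$. Taking $\lambda$ proportional to $p$, we
see that the common zeros miss $U$ with probability at most
$\exp(-cp^{n-k+2})$. For $k=1$ this extends to singular metrics the hole
estimate of Shiffman-Zelditch-Zrebiec \cite{SZZ}. We do not claim that the
exponent is optimal for $k\geq2$.

Section \ref{s:prelim} fixes notation and lists the results we quote.
Section \ref{s:abstract} contains a Gaussian inequality, which replaces
the Dinh-Sibony estimates used in \cite{DMM}, and two tools for lower
bounds. Theorem \ref{t:berg} is proved in Section \ref{s:berg}, by
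touching the weight of $h^L$ from below with weights of strictly positive
curvature. Theorems \ref{t:main} and \ref{t:high} are proved in
Section \ref{s:speed}, which ends with examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\ddc=\frac i\pi\partial\dbar$, $u^\pm=\max(\pm u,0)$, and $|E|$
for the volume of a set $E$. The letters $C,c$ denote positive constants
that do not depend on $p$ or on the sections and may change from line to
line. For a current $S$ on $U$, $\|S\|_{U,-2}$ is the supremum of
$|\langle S,\chi\rangle|$ over smooth forms $\chi$ with compact support in
$U$ and $\|\chi\|_{\Cc^2}\leq1$. In particular,
$\|\ddc u\|_{U,-2}\leq C\|u\|_{L^1(U)}$.

Fix a smooth metric $h_0$ on $L$ and set $\alpha=c_1(L,h_0)$. Then
$h^L=h_0e^{-2\varphi}$ and $T=\alpha+\ddc\varphi$, where $\varphi$ is
$\alpha$-plurisubharmonic ($\alpha$-psh). Condition \eqref{e:hyp} says
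that there is a quasi-psh function $\widetilde\varphi$ with
\begin{equation}\label{e:hyp2}
\widetilde\varphi\leq\varphi,\qquad
\alpha+\ddc\widetilde\varphi\geq\varepsilon\omega .
\end{equation}
Let $h_p=(h^L)^{\otimes p}\otimes h^F$ and
$\|s\|_p^2=\int_X|s|^2_{h_p}dV$. Where $\varphi>-\infty$, the Bergman
kernel function is
\[
B_p(x)=\max\big\{|s(x)|^2_{h_p}:\ s\in V_p,\ \|s\|_p\leq1\big\}.
\]
It satisfies
\begin{equation}\label{e:dim}
\int_XB_p\,dV=\dim V_p\leq Cp^n.
\end{equation}

For a closed positive $(1,1)$-current $S$, let $\langle S^n\rangle$ be its
non-pluripolar Monge-Amp\`ere measure \cite{BEGZ}. It is a finite measure
with no mass on pluripolar sets. By multilinearity,
$\langle(S+S')^n\rangle\geq\langle S^n\rangle$ if $S'$ is closed and
positive. We also have
\begin{equation}\label{e:ac}
\langle S^n\rangle\geq S_\ac^n .
\end{equation}
Indeed, let $S=\ddc u$ locally. If $u$ is bounded, its regularizations
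satisfy $\ddc(u*\rho_\delta)\geq S_\ac*\rho_\delta$, and \eqref{e:ac}
follows from the Bedford-Taylor convergence theorem and Fatou's lemma. In
general, apply this to $\max(u,-j)$ and use plurifine locality on
$\{u>-j\}$. In particular $f\in L^1(X)$.

Let $\theta$ be a smooth closed real $(1,1)$-form and write
$\theta_u=\theta+\ddc u$. We quote four facts. In the first three, the
class of $\theta$ is big.
\begin{enumerate}
\item[(P1)] If $u\leq v$ are $\theta$-psh, then
$\int_X\langle\theta_u^n\rangle\leq\int_X\langle\theta_v^n\rangle$
\cite{WN}.
\item[(P2)] If $u\leq v$ are $\theta$-psh, then
$\langle\theta_u^n\rangle\leq\langle\theta_v^n\rangle$ on the set
$\{u=v\}$ \cite[Chapter 2]{DDL}.
\item[(P3)] If a quasi-psh function $v$ has a $\theta$-psh minorant and
$u$ is the largest one, then $\langle\theta_u^n\rangle$ is carried by
$\{u=v\}$ \cite[Chapter 2]{DDL}.
\item[(P4)] If $v$ is $\theta$-psh and $\int_X\langle\theta_v^n\rangle>0$,
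there is a $\theta$-psh function $u\leq v$ with $\theta_u\geq\delta\omega$
for some $\delta>0$ \cite[Section 3]{DX}.
\end{enumerate}
By \eqref{e:ac} and (P4), condition \eqref{e:hyp} holds if $f$ is not
almost everywhere zero.

We also use three analytic results.
\begin{enumerate}
\item[(A1)] Let $(E,h)$ be a singular Hermitian line bundle on $X$ with
$c_1(E,h)\geq\lambda\omega$, where $\lambda\geq0$ is continuous. If $g$ is
a $\dbar$-closed $E$-valued $(n,1)$-form with
$\int\lambda^{-1}|g|^2dV<\infty$, then $g=\dbar u$ with
$\int|u|^2dV\leq C_n\int\lambda^{-1}|g|^2dV$
\cite[Th\'eor\`eme 5.1]{D82}.
\item[(A2)] If $\phi$ is psh on $B(0,r)\subset\C^n$ and $\phi(0)>-\infty$,
there is a holomorphic function $v$ with $v(0)=1$ and
$\int_{B(0,r)}|v|^2e^{-2\phi}\leq C_nr^{2n}e^{-2\phi(0)}$ \cite{OT}.
\item[(A3)] If psh functions $\phi_p$ converge in $L^1_{loc}$ to a smooth
function $H$, then $e^{-2\phi_p}\to e^{-2H}$ in $L^1_{loc}$
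\cite[Main Theorem 0.2]{DK}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract estimates for equidistribution}\label{s:abstract}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A standard Gaussian vector in a Hermitian space $V$ of dimension $d$ has
density $\pi^{-d}e^{-\|a\|^2}$. Let $\xi$ be such a vector, and let
$\zeta$ be one in $\C$. The next statement is a Gaussian form of the
continuous Brascamp-Lieb inequality, see Barthe \cite{Ba}. We include a
proof by the heat flow method of \cite{CLL}. The use of such inequalities
to decouple Gaussian processes goes back to \cite{KLS}.

\begin{proposition}\label{p:BL}
Let $(Y,\mu)$ be a finite measure space and let $(e_y)_{y\in Y}$ be a
measurable family of linear forms of norm $1$ on $V$ such that
\begin{equation}\label{e:frame}
\int_Y|e_y(a)|^2d\mu(y)\leq\|a\|^2\quad\text{for all }a\in V.
\end{equation}
If $G:\C\setminus\{0\}\to\R$ is continuous and
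$|G(z)|\leq\big|\log|z|\big|+C$, then
\[
\E\exp\int_YG(e_y(\xi))\,d\mu(y)\leq\big(\E\,e^{G(\zeta)}\big)^{\mu(Y)}.
\]
\end{proposition}

\begin{proof}
Suppose first that $G$ is smooth with compact support. Let
$Q_t=e^{t\Delta/4}$ be the heat semigroup, on $\C$ or on $V$, so that
$Q_1v(0)$ is the standard Gaussian mean of $v$. The function
$u_t=\log Q_te^G$ satisfies $4\partial_tu_t=\Delta u_t+|\nabla u_t|^2$.
Put $W_t(a)=\int_Yu_t(e_y(a))\,d\mu(y)$. Since $\|e_y\|=1$, we have
$\Delta W_t(a)=\int_Y(\Delta u_t)(e_y(a))\,d\mu$. For a unit vector
$b\in V$, the Cauchy-Schwarz inequality and \eqref{e:frame} give
\[
|\partial_bW_t(a)|^2
\leq\Big(\int_Y|\nabla u_t|(e_y(a))\,|e_y(b)|\,d\mu\Big)^2
\leq\int_Y|\nabla u_t|^2(e_y(a))\,d\mu .
\]
Hence $4\partial_tW_t\geq\Delta W_t+|\nabla W_t|^2$, that is,
$(4\partial_t-\Delta)e^{W_t}\geq0$. All these functions and their
derivatives are bounded, so $t\mapsto Q_{1-t}e^{W_t}(0)$ is non-decreasing
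on $[0,1]$. Its values at $0$ and $1$ are the two sides of the inequality.

Monotone convergence now gives the case $G(z)=|\log|z||$, where the
right-hand side is finite. This case provides the domination needed to
obtain the general one by approximation.
\end{proof}

From now on, $(\xi_p)$ is a sequence of independent standard Gaussian
vectors in the spaces $V_p$. The law of $([\xi_p])$ is $\sigma_\infty$.
On $\{0<B_p<\infty\}$ define
\[
b_p:=\tfrac12\log(p^{-n}B_p),\qquad
w_p:=\log\frac{|\xi_p|_{h_p}}{\sqrt{B_p}},\qquad
u_p:=b_p+w_p=\log\big(p^{-n/2}|\xi_p|_{h_p}\big).
\]
Each $w_p(x)$ has the law of $\log|\zeta|$. Put $m:=\E\log|\zeta|$. The
Poincar\'e-Lelong formula reads
\begin{equation}\label{e:PL}
[\Div(\xi_p)]-pT=c_1(F,h^F)+\ddc u_p .
\end{equation}
Call a finite positive measure $\nu$ on $\{0<B_p<\infty\}$
\emph{$N$-admissible} if
\[
N\int|s|^2_{h_p}B_p^{-1}\,d\nu\leq\|s\|_p^2\quad\text{for all }s\in V_p.
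\]
This holds if $N\nu\leq B_p\,dV$. It also holds for any $\nu\neq0$ with
$N=1/\|\nu\|$, where $\|\nu\|$ is the mass.

\begin{corollary}\label{c:dev}
If $\nu$ is $N$-admissible, $t>0$ and $0<\tau\leq1$, then
\begin{align}
\Prob\Big\{\int|w_p|\,d\nu>\|\nu\|+t\Big\}&\leq e^{-Nt},\label{e:dev1}\\
\Prob\Big\{\Big|\int(w_p-m)\,d\nu\Big|>t\Big\}
&\leq2e^{-N(\tau t-C\tau^2\|\nu\|)},\label{e:dev2}
\end{align}
where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
Apply Proposition \ref{p:BL} to $\mu=N\nu$ and
$e_x(s)=s(x)/\sqrt{B_p(x)}$, computed in a measurable unit frame. Then use
Markov's inequality. For \eqref{e:dev1} take $G(z)=|\log|z||$, for which
$\E e^{G(\zeta)}\leq\E|\zeta|^{-1}+\E|\zeta|=\frac32\sqrt\pi<e$. For
\eqref{e:dev2} take $G(z)=\pm\tau(\log|z|-m)$, for which
$\log\E e^{G(\zeta)}\leq C\tau^2$.
\end{proof}

The next two lemmas serve for lower bounds. The first adapts to cycles the
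usual packing argument for finite sets of points.

\begin{lemma}\label{l:pack}
Let $1\leq k\leq n$ and $M>0$. Let $S$ be a positive $(k,k)$-current on
$U$ such that $S\wedge\omega^{n-k}$ has a non-zero absolutely continuous
part. There is $c>0$ such that, for $p$ large enough,
$\|p^{-k}[Z]-S\|_{U,-2}\geq c/p$ for every effective cycle $Z$ of
codimension $k$ in $U$ with mass at most $Mp^k$.
\end{lemma}

\begin{proof}
In a chart contained in $U$, choose a compact set $E$ of Lebesgue measure
$v>0$ on which the density of $S\wedge\omega^{n-k}$ is at least some
$a>0$. Take a grid of side $r=\eta/\sqrt p$ and keep the cubes that meet
$E$. If such a cube meets $Z$, Lelong's inequality shows that $[Z]$ has
mass at least $cr^{2n-2k}$ in the concentric cube of side $3r$. So the
cubes meeting $Z$ have total measure at most $CMp^kr^{2k}=CM\eta^{2k}$.
Fix $\eta$ so that this is at most $v/4$.

Let $0\leq\chi_0\leq1$ be smooth with compact support in the open unit
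cube. Put $\chi=r^2\sum\chi_0((z-z_i)/r)$, where $z_i$ runs over the base
corners of the kept cubes that do not meet $Z$. We can choose $\chi_0$,
independently of $p$, equal to $1$ on so large a part of the unit cube
that $\chi=r^2$ on a subset of $E$ of measure at least $v/2$. The $\Cc^2$
norm of $\chi$ is bounded and
$\langle S-p^{-k}[Z],\chi\,\omega^{n-k}\rangle\geq av\eta^2/(2p)$.
\end{proof}

The second lemma is a partial converse to the inequality
$\|\ddc u\|_{U,-2}\leq C\|u\|_{L^1(U)}$.

\begin{lemma}\label{l:CZ}
Let $U$ be open and connected, let $K\subset U$ be compact and let $a>0$.
There is $C>0$ such that, for $M>0$ and real $u\in L^1(U)$, the conditions
\[
\int_Uu^+dV\leq M,\qquad\|\ddc u\|_{U,-2}\leq M,\qquad
\big|K\cap\{u\geq-M\}\big|\geq a
\]
imply $\int_K|u|\,dV\leq CM$.
\end{lemma}

\begin{proof}
By homogeneity we take $M=1$. Consider concentric coordinate balls $B(r)$
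with $B(4)\Subset U$. For test functions $\chi$ on $B(4)$ we have
$|\langle\Delta u,\chi\rangle|\leq
C\max_{i,l}\|\partial_i\partial_l\chi\|_\infty$, in real coordinates.
By the Hahn-Banach and Riesz theorems,
$\Delta u=\sum\partial_i\partial_l\mu_{il}$ on $B(4)$, for compactly
supported real measures $\mu_{il}$ of total variation at most $C$. Let
$\Gamma$ be the fundamental solution of $\Delta$ and set
$R=\sum\partial_i\partial_l\Gamma*\mu_{il}$. Then $v=u-R$ is harmonic on
$B(4)$, so $R\in L^1_{loc}(B(4))$. Apply the weak $(1,1)$ inequality of
Calder\'on-Zygmund \cite[Chapter II]{St} to regularizations of the
$\mu_{il}$ and pass to the limit. This gives
\begin{equation}\label{e:weak}
\big|B(4)\cap\{|R|>t\}\big|\leq C/t,\qquad t>0.
\end{equation}
Fix a radial mollifier $\rho\geq0$ supported in $B(1)$ and positive on
$\overline{B(1/2)}$. The functions $\partial_i\partial_l\Gamma*\rho$ are
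bounded, so $|R*\rho|\leq C$. Since $v=v*\rho$ on $B(3)$, we get
\begin{equation}\label{e:harm}
|v-u*\rho|\leq C\quad\text{and}\quad v\leq C\quad\text{on }B(3).
\end{equation}

Suppose that functions $u_j$ satisfy the hypotheses and
$\int_K|u_j|\,dV\to\infty$. By Harnack's inequality, along a subsequence,
the associated $v_j$ are either uniformly bounded on $B(2)$ or tend to
$-\infty$ uniformly there. In the first case $u_j*\rho(0)$ is bounded by
\eqref{e:harm}, so $(u_j)$ is bounded in $L^1(B(1/2))$. In the second
case $u_j\to-\infty$ in measure on $B(1/2)$, by \eqref{e:weak}.

Cover $U$ by countably many such balls $B(1/2)$ and take a diagonal
subsequence. Two balls that meet fall under the same case, so all balls
do. The first case contradicts $\int_K|u_j|\,dV\to\infty$, and the second
contradicts $|K\cap\{u_j\geq-1\}|\geq a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bergman kernels of semipositively curved metrics}\label{s:berg}
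%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a finite atlas trivializing $L$ and $F$, and $r_0>0$ such that each
$x\in X$ is the center of a Euclidean ball $B(x,2r_0)$ in a fixed compact
part of one of the charts. For an $\alpha$-psh function $\psi$, we
indicate by a subscript $\psi$ the norms on $L^p\otimes F$ obtained by
replacing $\varphi$ with $\psi$. Put
\[
\Theta_{p,\psi}:=p(\alpha+\ddc\psi)+c_1(F\otimes K_X^{-1}),
\]
where the last form is computed with $h^F$ and $\omega$. The following is
the usual construction of peak sections (cf.\ \cite{CM,DMM,BD}), with the
dependence on the radius made explicit.

\begin{lemma}\label{l:peak}
There are $C_0,C,c>0$, independent of $p,\psi,x,r,a$, with the following
property. Let $0<r\leq r_0$ and $a\geq C_0$. Suppose that
$\Theta_{p,\psi}\geq0$ on $X$ and $\Theta_{p,\psi}\geq ar^{-2}\omega$ on
$B(x,2r)$. Then for every holomorphic section $v$ of $L^p\otimes F$ on
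$B(x,2r)$ with finite norm, there is a global holomorphic section $s$ with
\begin{equation}\label{e:peak}
s(x)=v(x),\qquad
\|s\|_\psi\leq(1+Ca^{-1/2})\,\|v\|_{\psi,B(x,2r)}.
\end{equation}
If moreover $\psi\leq\varphi$ and $\psi(x)>-\infty$, then
$B_p(x)\geq c\,r^{-2n}e^{2p(\psi(x)-\varphi(x))}$.
\end{lemma}

\begin{proof}
Let $\chi(z)=\chi_0(|z-x|/r)$, where $0\leq\chi_0\leq1$ is a fixed smooth
function equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. The
function $\eta=n\chi\log(|z-x|/2r)$ is non-positive, supported in
$B(x,2r)$, and satisfies $\ddc\eta\geq-Cr^{-2}\omega$. On the support of
$\dbar\chi$ we have $\eta\geq-n\log2$. For $C_0$ large,
$\Theta_{p,\psi}+\ddc\eta$ is positive on $X$ and at least
$\frac12ar^{-2}\omega$ on $B(x,2r)$. Apply (A1) to
$L^p\otimes F\otimes K_X^{-1}$ with the extra weight $e^{-2\eta}$. Since
$|\dbar\chi|\leq C/r$, we obtain $u$ with
\[
\dbar u=v\,\dbar\chi,\qquad
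\int_X|u|^2_\psi\,e^{-2\eta}dV\leq Ca^{-1}\|v\|^2_{\psi,B(x,2r)}.
\]
Near $x$, the section $u$ is holomorphic and $e^{-2\eta}$ is not
integrable, so $u(x)=0$. Thus $s=\chi v-u$ satisfies \eqref{e:peak}. For
the last assertion, choose $v$ by (A2) and note that
$\|s\|_p\leq\|s\|_\psi$.
\end{proof}

Fix $C_1\geq2C_0r_0^{-2}$ with $c_1(F\otimes K_X^{-1})\geq-C_1\omega/2$.
Suppose that $\psi\leq\varphi$, $\alpha+\ddc\psi\geq\delta\omega$ and
$p\delta\geq C_1$. Then $\Theta_{p,\psi}\geq p\delta\omega/2$, and the
lemma with $r^2=2C_0/(p\delta)$ gives
\begin{equation}\label{e:low}
B_p\geq c\,(p\delta)^ne^{2p(\psi-\varphi)}\quad\text{on }\{\psi>-\infty\}.
\end{equation}
This is most useful where $\psi=\varphi$. The next lemma shows that the
contact set can be made to carry almost all the mass of $f\,dV$, with a
loss that is linear in $\delta$.

\begin{lemma}\label{l:contact}
Assume \eqref{e:hyp2}. For $0<t<1$ there is a quasi-psh function
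$\psi_t\leq\varphi$ with $\alpha+\ddc\psi_t\geq t\varepsilon\omega$ such
that $D_t:=\{\psi_t=\varphi>-\infty\}$ satisfies
\[
\int_{X\setminus D_t}f\,\omega^n\leq nt\int_X\langle T^n\rangle .
\]
\end{lemma}

\begin{proof}
The class of $\theta=\alpha-t\varepsilon\omega$ is big, by
\eqref{e:hyp2}. The function $v=(1-t)\varphi+t\widetilde\varphi$ satisfies
$v\leq\varphi$ and $\theta_v\geq(1-t)T$. Let $\psi_t\geq v$ be the largest
$\theta$-psh minorant of $\varphi$. Using in turn (P2), multilinearity,
(P3), (P1) and multilinearity, we get
\begin{align*}
\int_{D_t}\langle T^n\rangle
&\geq\int_{D_t}\langle\alpha_{\psi_t}^n\rangle
\geq\int_{D_t}\langle\theta_{\psi_t}^n\rangle
=\int_X\langle\theta_{\psi_t}^n\rangle
\geq\int_X\langle\theta_v^n\rangle
\geq(1-t)^n\int_X\langle T^n\rangle .
\end{align*}
Pass to the complement of $D_t$ and use \eqref{e:ac}.
\end{proof}

We also need a form of the almost everywhere second order
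differentiability of psh functions, in the spirit of \cite{CZ}.

\begin{lemma}\label{l:blow}
Let $\phi$ be a psh function on an open subset of $\C^n$.

{\rm(a)} For almost every $x$ the following holds. Let $H$ be the
Hermitian quadratic form with $\ddc H=(\ddc\phi)_\ac(x)$. For every $R>0$
there are holomorphic functions $g_p$ on $B(0,R)$, for $p$ large, such
that
\[
\phi_p(z):=p\,\phi(x+z/\sqrt p)-{\rm Re}\,g_p(z)
\]
satisfies $\phi_p(0)=0$ and $\phi_p\to H$ in $L^1_{loc}(B(0,R))$.

{\rm(b)} If $\phi'\leq\phi$ is psh, then
$(\ddc\phi')_\ac=(\ddc\phi)_\ac$ almost everywhere on $\{\phi'=\phi\}$.
\end{lemma}

\begin{proof}
(a) For almost every $x$, $\phi(x)$ is finite and, by Lebesgue's
differentiation theorem, the total variation of $\ddc\phi-\ddc H$ on
$B(x,r)$ is $o(r^{2n})$. Then
$S_p=\ddc[p\,\phi(x+\cdot/\sqrt p)]-\ddc H$ has total variation at most
$\eta_pt^{2n}$ on $B(0,t)$ for all $t\leq R$, where $\eta_p\to0$.

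On $B(0,R)$, consider the Fr\'echet space of real $L^1_{loc}$ functions
whose $\ddc$ has order zero. The operator $\ddc$ maps it onto the
Fr\'echet space of closed real $(1,1)$-currents of order zero, endowed
with the total variations on compact sets. By the open mapping theorem,
$S_p=\ddc v_p$ with $v_p\to0$ in $L^1_{loc}$. The function
$p\,\phi(x+\cdot/\sqrt p)-H-v_p$ is almost everywhere equal to a
pluriharmonic function ${\rm Re}\,g_p$, so $\phi_p\to H$. By Jensen's
formula, $\phi_p(0)$ differs from the mean of $\phi_p-H$ on $B(0,R/2)$ by
at most $C\int_0^Rt^{1-2n}\eta_pt^{2n}dt$. Hence $\phi_p(0)\to0$, and we
absorb this constant in $g_p$.

(b) Let $x\in\{\phi'=\phi\}$ be a density point of this set at which (a)
holds for both functions. Then
\[
0\leq p(\phi-\phi')(x+\cdot/\sqrt p)=\phi_p-\phi'_p+q_p,
\]
where $q_p$ is pluriharmonic and $q_p(0)=0$. The functions $q_p^-$ are
bounded in $L^1_{loc}$, and by the mean value property so are the $q_p$.
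A subsequence converges to a pluriharmonic function $q$. The displayed
expression tends to $0$ in measure, since $x$ is a density point. Thus
$H-H'+q=0$ and $\ddc H=\ddc H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:berg}]
\emph{Upper limit.} Let $e_L$ be a local frame with
$|e_L|_{h^L}=e^{-\phi}$, and let $x,H,g_p,\phi_p$ be as in
Lemma \ref{l:blow} (a), with $R>\rho>0$. Let $dV_x$ be the constant volume
form equal to $dV$ at $x$. Diagonalizing $H$ with respect to $\omega(x)$
gives
\begin{equation}\label{e:gauss}
\int_{\C^n}e^{-2H}dV_x=\frac1{f(x)}\in(0,\infty].
\end{equation}
Write a local holomorphic section as $s=a\,e_L^{\otimes p}\otimes e_F$,
with $|e_F(x)|=1$, and put $q(z)=a(x+z/\sqrt p)e^{-g_p(z)}$. Then
$|s(x)|_{h_p}=|q(0)|$ and, uniformly in $s$,
\begin{equation}\label{e:scale}
\int_{B(x,\rho/\sqrt p)}|s|^2_{h_p}dV
=\frac{1+o(1)}{p^n}\int_{B(0,\rho)}|q|^2e^{-2\phi_p}dV_x .
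\end{equation}
By Hartogs' lemma, $\phi_p\leq H+o(1)$ on $B(0,\rho)$. Since $H$ is
invariant under $z\mapsto e^{i\vartheta}z$, the submean inequality gives
$\int_{B(0,\rho)}|q|^2e^{-2H}\geq|q(0)|^2\int_{B(0,\rho)}e^{-2H}$.
Letting $p\to\infty$ and then $\rho\to\infty$, we obtain
$\limsup p^{-n}B_p(x)\leq f(x)$.

\emph{Lower limit.} We may assume that $f$ is not almost everywhere zero,
so \eqref{e:hyp2} holds. By Lemma \ref{l:contact}, almost every point of
$\{f>0\}$ belongs to $D_t$ for some $t=e^{-j}$, $j\geq1$. Fix such a $t$.
For almost every $x\in D_t$, Lemma \ref{l:blow} (a) applies to the local
weight of $h_0e^{-2\psi_t}$, and by (b) the form $H$ is the same as above.
Use \eqref{e:scale} for this weight, and let $v$ be the local section
corresponding to $q=1$. Then $|v(x)|_{h_p}=|v(x)|_{\psi_t}=1$. By (A3) and
\eqref{e:gauss},
\[
\lim_{p\to\infty}p^n\|v\|^2_{\psi_t,B(x,\rho/\sqrt p)}
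=\int_{B(0,\rho)}e^{-2H}dV_x\leq\frac1{f(x)}.
\]
For $\rho$ large and then $p$ large, Lemma \ref{l:peak} applies with
$r=\rho/(2\sqrt p)$ and $a=t\varepsilon\rho^2/8$. Since
$\|s\|_p\leq\|s\|_{\psi_t}$, it gives
$\liminf p^{-n}B_p(x)\geq(1+Ca^{-1/2})^{-2}f(x)$. Let $\rho\to\infty$.

\emph{Proof of \eqref{e:berglow}.} Let $\kappa(x)$ be the least integer
$j\geq1$ with $x\in D_{e^{-j}}$, or $\infty$ if there is none. By
Lemma \ref{l:contact}, $\int_{\{\kappa>j\}}f\,dV\leq Ce^{-j}$. So the
function $G$, equal to $e^{\kappa/2}f$ on $\{f>0\}$ and to $0$ elsewhere,
is integrable. On $\{f>0\}$ we have $\kappa=2\log G+2\log(1/f)$, and on
$\{f=0\}$ we have $\ell_p=\log p$. Therefore
\begin{equation}\label{e:kappa}
\min\{\kappa,\log p\}\leq2G+2\ell_p\quad\text{almost everywhere.}
\end{equation}
Fix $p_0\geq C_1/\varepsilon$ and let $p\geq p_0$. Apply \eqref{e:low}
with $\delta=p_0\varepsilon/p$ to
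\begin{equation}\label{e:psi}
\psi=(1-p_0/p)\,\varphi+(p_0/p)\,\widetilde\varphi .
\end{equation}
This gives the bound of \cite{DMM},
\[
-\log(p^{-n}B_p)\leq n\log p+2p_0(\varphi-\widetilde\varphi)+C.
\]
Where $p\varepsilon e^{-\kappa(x)}\geq C_1$, we can also apply
\eqref{e:low} at $x$ to $\psi_t$ with $t=e^{-\kappa(x)}$, and get
$-\log(p^{-n}B_p(x))\leq n\kappa(x)+C$. Elsewhere $\log p\leq\kappa+C$.
So, almost everywhere,
\[
-\log(p^{-n}B_p)\leq n\min\{\kappa,\log p\}
+2p_0(\varphi-\widetilde\varphi)+C,
\]
and \eqref{e:berglow} follows from \eqref{e:kappa}.

Finally, the functions $\log^+(p^{-n}B_p)$ are bounded in $L^2(X)$, by
\eqref{e:dim}. Together with \eqref{e:berglow}, this gives the $L^1$
bound. If $\log f\in L^1(U)$, it also shows that the functions
$\log(p^{-n}B_p)$ are uniformly integrable on $U$, and Vitali's theorem
gives the convergence in $L^1(U)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
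\section{Convergence speed of random zeros}\label{s:speed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{t:main}]
The last assertion of the theorem is Lemma \ref{l:pack} with $k=1$, since
the mass of $[\Div(s)]$ is $O(p)$. For the others we use the Gaussian
sections $\xi_p$ and the functions $b_p,w_p,u_p$ of
Section \ref{s:abstract}. For large $p$, we have $0<B_p<\infty$ almost
everywhere. Put
\[
X_p=\{\sqrt p\leq B_p<\infty\},\qquad Y_p=\{0<B_p<\sqrt p\}.
\]
On $Y_p$ we have $-b_p\geq\frac14\log p$.

The measure $dV|_{X_p}$ is $\sqrt p$-admissible. We apply \eqref{e:dev1}
to it with $t=1$. We also apply \eqref{e:dev1} to $\nu=dV|_{U\cap Y_p}$,
if it is non-zero, with $N=1/\|\nu\|$ and $t=2\|\nu\|\log p$. The
exceptional probabilities are at most $e^{-\sqrt p}$ and $p^{-2}$. By the
Borel-Cantelli lemma, almost surely for large $p$,
\begin{equation}\label{e:w}
\int_{X_p}|w_p|\,dV\leq|X|+1,\qquad
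\int_{U\cap Y_p}|w_p|\,dV\leq3|U\cap Y_p|\log p
\leq12\int_{U\cap Y_p}|b_p|\,dV.
\end{equation}

(i) By \eqref{e:w} and Theorem \ref{t:berg},
$\|u_p\|_{L^1(U)}\leq C\Lambda_p(U)$. Conclude with \eqref{e:PL}.

(ii) Here $\Lambda_p(U)$ is bounded, which gives the speed. By
Theorem \ref{t:berg}, $b_p\to\frac12\log f$ in $L^1(U)$. Hence
$|U\cap Y_p|\to0$ and $\int_{U\cap Y_p}|b_p|\,dV\to0$. By \eqref{e:w},
$\int_{U\cap Y_p}|w_p-m|\,dV\to0$ almost surely.

Let $0\leq\chi\leq1$ be continuous with compact support in $U$. The
measure $\chi\,dV|_{X_p}$ is $\sqrt p$-admissible. For each fixed $t>0$,
\eqref{e:dev2} with a small fixed $\tau$ gives summable probabilities.
Thus $\int_U\chi\,(w_p-m)\,dV\to0$ almost surely. Using a countable dense
family of such $\chi$ and the bound \eqref{e:w}, we see that almost surely
$w_p$ tends weakly to the constant $m$ on $U$. Therefore
$\ddc u_p\to\frac12\ddc\log f$, and \eqref{e:PL} gives (ii).

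For (iii) and (iv), let $U$ be connected and let $K\subset U$ be compact
with $|K\cap\{f>0\}|>0$. We claim that almost surely, for large $p$,
\begin{equation}\label{e:claim}
\int_Kb_p^-\,dV\leq C\big(1+p\,\cE_U(\xi_p)\big).
\end{equation}
Since $\E\exp(\frac12\|\xi_p\|_p^2)=2^{\dim V_p}$, we have almost surely,
for large $p$,
\[
\int_Xu_p^+\,dV\leq p^{-n}\|\xi_p\|_p^2\leq C.
\]
Since $p^{-n}B_p\to f$ almost everywhere, there is $a>0$ such that, for
large $p$, $b_p\geq-C$ on a subset of $K\cap X_p$ of volume at least $2a$.
By \eqref{e:w} and Chebyshev's inequality, $u_p\geq-C$ on a subset of $K$
of volume at least $a$, with a larger $C$. Lemma \ref{l:CZ} and
\eqref{e:PL} now give
\[
\int_K|u_p|\,dV\leq C\big(1+p\,\cE_U(\xi_p)\big).
\]
On $X_p$ we have $b_p^-\leq|u_p|+|w_p|$, and the last term is controlled
by \eqref{e:w}. To treat $Y_p$, put $w'_p=(w_p-\frac18\log p)^+$. On
$Y_p$,
\[
b_p^-=w_p-u_p\leq\tfrac12b_p^-+w'_p+|u_p|,\quad\text{so}\quad
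b_p^-\leq2w'_p+2|u_p|.
\]
The numbers
$\E\int_Xw'_p\,dV=|X|\int_{\frac18\log p}^\infty\exp(-e^{2t})\,dt$ are
summable, so $\int_Xw'_p\,dV\to0$ almost surely. This proves
\eqref{e:claim}.

(iii) Since $f\in L^1(X)$, we can choose $K$ so that in addition
$\int_K\log^+(1/f)\,dV=\infty$. By Theorem \ref{t:berg} and Fatou's lemma,
$\int_Kb_p^-\,dV\to\infty$. Now use \eqref{e:claim}.

(iv) After a unitary change of coordinates, the local weight of $h^L$ has
the expansion
\[
\phi(x+z)={\rm Re}\,g(z)+\sum\lambda_j|z_j|^2+O(|z|^3),
\]
uniformly in $x$. Here $g$ is a holomorphic polynomial,
$0\leq\lambda_j\leq C$ and $\prod\lambda_j\leq Cf(x)$. On the polydisc of
radius $p^{-1/3}$, the remainder multiplied by $p$ is bounded. The submean
inequality on this polydisc gives
\[
B_p(x)\leq C\prod_{j=1}^n
\Big(\int_{|z_j|<p^{-1/3}}e^{-2p\lambda_j|z_j|^2}\Big)^{-1}
\leq C\prod_{j=1}^n\big(p\lambda_j+p^{2/3}\big)
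\leq Cp^n\big(f(x)+p^{-1/3}\big).
\]
Hence $b_p^-\geq\ell_p/6-C$, and \eqref{e:claim} with $K=U=X$ gives
$\Lambda_p(X)\leq C(1+p\,\cE_X(\xi_p))$. Since $p\,\cE_X(\xi_p)\geq c$,
assertion (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:high}]
Choose an open set $W\supset\overline U$ such that the hypotheses hold
near $\overline W$. If $F=K_X$, take $\psi=\varphi$. Otherwise take $\psi$
as in \eqref{e:psi}, with $\varphi-\widetilde\varphi$ bounded on $W$. In
both cases, for large $p$, we have $\Theta_{p,\psi}\geq pT/2$ on $X$ and
$p\psi\geq p\varphi-C$ on $W$. Lemma \ref{l:peak} with
$r^2=2C_0/(p\varepsilon_1)$ gives
\begin{equation}\label{e:BW}
B_p\geq cp^n\quad\text{on }W\cap\{\varphi>-\infty\}.
\end{equation}
So $dV|_U$ is $cp^n$-admissible, and $\|b_p\|_{L^1(U)}\leq C$ by
\eqref{e:dim}. For $k=1$, \eqref{e:high} follows from \eqref{e:PL} and
\eqref{e:dev1}.

Let $k\geq2$. Near $\overline W$ the current $T$ has bounded coefficients,
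so $\varphi$ is continuous there. For $s\in V_p$ and $x\in W$, the
function $\log|s|_{h_p}+Cp|z-x|^2$ is psh on a ball of fixed radius about
$x$. The submean inequality gives
\begin{equation}\label{e:sub}
|s(x)|^2_{h_p}\leq Cp^n\int_{{\rm dist}(x,y)<p^{-1/2}}|s(y)|^2_{h_p}\,dV(y).
\end{equation}
Together with \eqref{e:BW}, this shows that $|b_p|\leq C$ on $W$.

Let $\xi^{(1)},\dots,\xi^{(k)}$ be independent copies of $\xi_p$, with
associated functions $w^{(j)}$ and $u^{(j)}$. Set $Z_0=W$ and
$Z_j=W\cap\{\xi^{(1)}=\dots=\xi^{(j)}=0\}$. There are no base points in
$W$, so by Bertini's theorem these intersections are almost surely
transverse. If $Y\subset X$ is an irreducible analytic set of dimension
$l\geq1$ and $s\in V_p$ does not vanish identically on $Y$, then
\[
\int_{Y\cap\{s=0\}}\omega^{l-1}
\leq\int_Y\big(p\alpha+c_1(F,h^F)\big)\wedge\omega^{l-1}
\leq Cp\int_Y\omega^l .
\]
Apply this repeatedly, keeping at each step the components that meet $W$.
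It follows that $Z_j$ has volume at most $Cp^j$.

For $0\leq j<k$, let $\nu_j$ be the restriction to $U$ of
$p^{-j}[Z_j]\wedge\omega^{n-j}$. Then $\|\nu_j\|\leq C$. By Lelong's
monotonicity theorem, $\nu_j$ has mass at most $Cp^{-(n-j)}$ on every ball
of radius $p^{-1/2}$. So \eqref{e:BW}, \eqref{e:sub} and Fubini's theorem
show that $\nu_j$ is $cp^{n-j}$-admissible, with a deterministic constant
$c$. The measure $\nu_j$ is independent of $\xi^{(j+1)}$. Applying
\eqref{e:dev1} conditionally, we get
\begin{equation}\label{e:cond}
\Prob\Big\{\int|w^{(j+1)}|\,d\nu_j>C+t\Big\}
\leq\exp\big(-ct\,p^{\,n-k+1}\big),\qquad0\leq j<k .
\end{equation}

On the manifold $Z_j$ we have
$0\leq T|_{Z_j}\leq\varepsilon_1^{-1}\omega$, as one sees by restricting
the continuous potentials. Thus $R_j=(pT)^{k-1-j}\wedge[Z_j]$ is given on
$Z_j$ by a form with bounded coefficients, and its trace measure on $U$ is
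at most $Cp^{k-1}\nu_j$. The Poincar\'e-Lelong formula on $Z_j$ gives
\[
(pT)^{k-1-j}\wedge[Z_{j+1}]-(pT)^{k-j}\wedge[Z_j]
=c_1(F,h^F)\wedge R_j+\ddc\big(u^{(j+1)}R_j\big).
\]
To justify the multiplication by $(pT)^{k-1-j}$, regularize this factor
locally by convolution of the potential. The regularized potentials
converge uniformly and their $\ddc$ are uniformly bounded, while
$u^{(j+1)}\in L^1_{loc}(Z_j)$, so the identity passes to the limit.
Summing over $j$, we find
\[
\big\|[Z_k]-p^kT^k\big\|_{U,-2}
\leq Cp^{k-1}\Big(1+\sum_{j=0}^{k-1}\int|w^{(j+1)}|\,d\nu_j\Big).
\]
Now \eqref{e:high} follows from \eqref{e:cond}.

For every $k$, the almost sure upper bound follows from \eqref{e:high} and
the Borel-Cantelli lemma. The lower bound is Lemma \ref{l:pack} with
$S=T^k$.
\end{proof}

\begin{example}\label{ex}
Let $X=\P^1$, let $\omega$ be the Fubini-Study form of mass $1$, let
$L=\mathcal O(1)$ and let $F$ be trivial. Every smooth function $f\geq0$
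with $\int_Xf\omega=1$ is the curvature density of a smooth metric on $L$,
and $V_p$ is then the space of polynomials of degree at most $p$. By
Theorem \ref{t:main} (i) and (iv), almost surely $\cE_X(s_p)$ is
comparable to $\Lambda_p(X)/p$ for large $p$.

If $f$ vanishes on a disc, the speed is exactly of order $\frac1p\log p$.
So the logarithm in \cite[Theorem 1.2 (i)]{DMM}, and in
\cite[Corollary 1.4]{DMM} for $k=1$, cannot be removed without a further
hypothesis.

Suppose next that $f$ vanishes only at $z=0$, and that near this point it
is a constant multiple of $\exp(-|z|^{-a})$, with $a>0$. Then
$\Lambda_p(X)$ is comparable to $\int_0^1\min\{r^{-a},\log p\}\,r\,dr$.
The exact order of the speed is therefore
\[
\frac1p\quad\text{if }a<2,\qquad
\frac{\log\log p}p\quad\text{if }a=2,\qquad
\frac{(\log p)^{1-2/a}}p\quad\text{if }a>2.
\]
The same speeds occur in any dimension $n$: take the product with
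$\P^{n-1}$ and the Fubini-Study metric on its hyperplane bundle.
\end{example}

\end{document}
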